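# Equilibria under risk: decidable only for players who ignore the odds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multiplayer simple stochastic games in which each player judges her random terminal payoff by a risk measure. The constrained existence problem asks for an equilibrium whose perceived payoffs lie in given intervals. It is undecidable for the expectation. Brice, Henzinger and Thejaswini showed that it is decidable for two other measures: the worst payoff $\mathrm{lo}$ and the best payoff $\mathrm{hi}$ that have positive probability.

We determine the complexity of this problem for every law-invariant, normalised, monotone and translative risk measure. Exactly four cases occur. The problem is PTIME-complete for $\mathrm{hi}$, and NP-complete for $\max(\mathrm{lo},\mathrm{hi}-c)$ with $0<c\le\infty$. It is PSPACE-complete for every other function of $\mathrm{lo}$ and $\mathrm{hi}$, such as the Hurwicz criterion. For all remaining measures, including value at risk and expected shortfall, it is undecidable, already with ten players and two payoff values. In particular, the worst-case measure is the only convex risk measure, in the sense of finance, for which the problem is decidable. Strategies may use randomness and unbounded memory, and payoffs may have either sign.

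## 1 Introduction

Networks, markets and distributed protocols are run by agents with different goals, and they are exposed to chance. Stochastic games on graphs model such systems, and equilibria describe the behaviours from which no agent wants to depart. A designer usually needs an equilibrium that also meets requirements on what each agent receives. Deciding whether there is one is the *constrained existence problem*. For Nash equilibria it is undecidable, even with ten players [UW11]. One may hope to escape this by replacing the expectation, which in any case says little about how agents regard risk.

Suppose that a player is offered either 4 coins, or a ticket that wins 10 coins with probability $p\in(0,1)$. If she maximises her expectation, the ticket is worth $10p$ to her. If she looks at the median, she only needs to know whether $p$ exceeds $1/2$. If she averages the worst and the best outcome, she values the ticket at 5, whatever $p$ is. The second player extracts a single bit from $p$, and so she seems close to the third. We will see that this bit is enough for undecidability.

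**Risk measures.** A risk measure assigns a perceived value to a random payoff. Standard examples are value at risk (a quantile), expected shortfall (the mean of the worst outcomes), entropic risk, and more generally the convex risk measures of Föllmer and Schied [FS02]. Their algorithmic study has proceeded one measure at a time, for instance in Markov decision processes [KM18] and in zero-sum games [BCMP24].

**Extreme risk measures.** Brice, Henzinger and Thejaswini [BHT25] posed the constrained existence problem for arbitrary risk measures. They observed that the entropic family inherits undecidability from the expectation. They then introduced *pessimists* and *optimists*, who perceive the worst and the best payoff that has positive probability. For such players the problem is NP-complete, and it is PTIME-complete if all are optimists. They later extended NP-completeness to concurrent stopping games [BHT26]. This leaves open which other attitudes to risk admit an algorithm.

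**Our results.** We answer this question for all law-invariant, normalised, monotone and translative measures (Theorem 3).

| Risk measure | Examples | Constrained existence |
|---|---|---|
| $\mathrm{hi}$ | optimist | PTIME-complete [BHT25] |
| $\max(\mathrm{lo},\mathrm{hi}-c)$, $0<c\le\infty$ | pessimist ($c=\infty$, [BHT25]) | NP-complete |
| any other function of $\mathrm{lo},\mathrm{hi}$ | $\lambda\,\mathrm{lo}+(1-\lambda)\,\mathrm{hi}$, $0<\lambda<1$ | PSPACE-complete |
| anything else | value at risk, expected shortfall, entropic risk | undecidable |

In the table, payoffs and thresholds come from an arbitrary fixed finite set of reals. Our lower bounds use only rational numbers, with one exception. For measures that behave like a devil's staircase, one threshold may be irrational (Lemma 5).

We first prove undecidability (Section 4). For measures that notice every increase in a winning probability, it follows from [UW11]. Value at risk, however, is locally constant almost everywhere. It does not notice the tiny gains, deep in a play, on which that proof relies. We therefore build a *robust* simulation of two-counter machines, in which the probability of a false halt is bounded linearly by what the players can gain. Alternating teams and pairs of opposed players with exit options come from [UW11], which builds on [BBFK06]. The linear bound is the new ingredient, and it lets us treat every measure that depends on probabilities at all.

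We then give a polynomial-space algorithm for all other measures (Section 5). These measures include the criteria for decisions under ignorance of Arrow and Hurwicz [AH72]. We use the *anchors* of [BHT25], but anchors must now be created during the play, whenever a player runs a new risk. Zero-sum games that combine almost-sure and positive-probability objectives are studied in [GLM26]. Our problem differs in that one profile must resist the separate deviations of many players. Finally, we determine exactly which measures force new anchors, and show that these are PSPACE-hard.

## 2 Preliminaries

**Risk measures.** All payoffs in this paper take finitely many values. We write $\mathrm{lo}(X)$ and $\mathrm{hi}(X)$ for the least and the greatest value that $X$ takes with positive probability. A *risk measure* $M$ assigns to each such $X$ a real number $M[X]$ that depends only on the distribution of $X$. We require that $M[0]=0$, that $X\le Y$ implies $M[X]\le M[Y]$, and that $M[X+c]=M[X]+c$. It follows that $|M[X]-M[Y]|\le\max|X-Y|$. Players prefer larger values, so the convex risk measures of finance correspond to *concave* $M$.

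**Games.** A *game* has a finite directed graph $(V,E)$, an initial vertex $v_0$ and a finite set $\Pi$ of players. A vertex without successors is *terminal*, and pays $\mu_i(t)\in\mathbb R$ to each player $i$. Every other vertex is either controlled by one player or *stochastic*. The edges leaving a stochastic vertex carry positive rational probabilities. A *history* is a finite path. A *play* is a path that is infinite or ends in a terminal. Infinite plays pay $0$ to everyone.

**Strategies.** A *strategy* of player $i$ maps each history ending in one of her vertices to a distribution over successors. It is *positional* if it is deterministic and depends only on the last vertex. For a profile $\sigma$, we write $\sigma(h)$ for the distribution of the vertex that follows $h$, and $\sigma_{|h}$ for the profile that remains to be played after $h$. A successor $w$ is *supported* at $h$ if $\sigma(h)(w)>0$.

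A path is *compatible* with $\sigma$ if all its moves are supported. It is compatible with $\sigma_{-i}$ if all its moves other than those of $i$ are supported. A game is *stopping* if every profile reaches a terminal almost surely.

**Equilibria and constrained existence.** Let $M(\sigma)[\mu_i]$ be the measure of $i$'s payoff under $\sigma$. The profile $\sigma$ is a *risk-sensitive equilibrium* (RSE) if $M(\sigma_{-i},\tau)[\mu_i]\le M(\sigma)[\mu_i]$ for every player $i$ and every strategy $\tau$ of $i$.

**Question** $\mathrm{CE}(M)$. Given a game and thresholds $x_i,y_i$, is there an RSE $\sigma$ with $x_i\le M(\sigma)[\mu_i]\le y_i$ for all $i$?

An arbitrary $M$ need not be computable, so we fix the numbers involved. For a finite set $K\subset\mathbb R$, the problem $\mathrm{CE}(M,K)$ has its payoffs and thresholds in $K$. An upper bound on $\mathrm{CE}(M)$ means a bound for *every* finite $K$. A lower bound, or undecidability, means one for *some* finite $K$. Our upper bounds also hold for rational inputs in binary whenever $M$ maps them to rationals in polynomial time.

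We use two known results on games.

**Fact 1** ([CJH03, dAHK07]). Consider a two-player zero-sum game of the above kind, or a Markov decision process, with a reachability or safety objective. The vertices from which a player can win almost surely are computable in polynomial time, and so are those from which she can win with positive probability. Positional strategies suffice. Reachability with positive probability can be achieved within $|V|$ steps.

**Fact 2** ([BHT25]). The problem $\mathrm{CE}(\mathrm{hi})$ is in PTIME, and is PTIME-hard with $K=\{-1,0,1\}$. The problem $\mathrm{CE}(\mathrm{lo},\{0,1,2\})$ is NP-hard.

## 3 Two kinds of risk measures

We call $M$ *qualitative* if $M[X]=\varphi(\mathrm{lo}(X),\mathrm{hi}(X))$ for some function $\varphi$. Such a $\varphi$ is nondecreasing in both arguments. It has the form $\varphi(a,b)=a+\psi(b-a)$, where $\psi$ is nondecreasing and 1-Lipschitz, with $\psi(0)=0$. Our main result is the following.

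**Theorem 3 (Classification).** Let $M$ be a risk measure.

1. If $M=\mathrm{hi}$, then $\mathrm{CE}(M)$ is PTIME-complete.
2. If $M=\max(\mathrm{lo},\mathrm{hi}-c)$ with $0<c\le\infty$, then $\mathrm{CE}(M)$ is NP-complete.
3. If $M$ is any other qualitative measure, then $\mathrm{CE}(M)$ is PSPACE-complete.
4. If $M$ is not qualitative, then $\mathrm{CE}(M)$ is undecidable, even for stopping games with ten players and two payoff values.

For every fixed number of players, the first three cases are in PTIME.

Item 1 is part of Fact 2. Item 4 is proved in Section 4, and the rest in Section 5.

Simple lottery tickets suffice to tell the two kinds of measures apart. For $d>0$, let $f_d(p)$ be the measure of a ticket that pays $d$ with probability $p$ and $0$ otherwise. The function $f_d:[0,1]\to[0,d]$ is nondecreasing.

**Lemma 4.** If $f_d$ is constant on $(0,1)$ for every rational $d>0$, then $M$ is qualitative.

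*Proof.* Since $|f_d-f_{d'}|\le|d-d'|$, the function $f_d$ has a constant value $\psi(d)$ on $(0,1)$ for every real $d>0$. If $a=\mathrm{lo}(X)<\mathrm{hi}(X)=b$, then almost surely
$$a+(b-a)\mathbf 1_{X=b}\ \le\ X\ \le\ a+(b-a)\mathbf 1_{X>a}.$$
Both bounds have measure $a+\psi(b-a)$. ∎

A *crossing* of $M$ is a triple $(d,\theta,r)$, with $d>0$ rational and $\theta\in(0,1)$, such that $f_d(p)<r$ for all $p<\theta$ and $f_d(p)>r$ for all $p>\theta$. It is *rational* if $r$ is rational. The number $\theta$ may be irrational in any case.

**Lemma 5.** Every measure that is not qualitative has a crossing. It has a rational one if, for some rational $d$, the function $f_d$ has a jump in $(0,1)$ or is strictly increasing on an interval.

*Proof.* By Lemma 4, some $f_d$ with $d$ rational takes two different values on $(0,1)$. A monotone function takes only countably many values more than once. So we can choose $r$ strictly between these two values such that $r$ is taken at most once. Then $\theta=\sup\{p: f_d(p)<r\}$ gives a crossing.

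If $f_d$ has a jump, take a rational $r$ inside the jump. If it is continuous and strictly increasing on an interval, take a rational $r$ in the interior of the image of that interval. ∎

Value at risk at any level in $(0,1)$ has a jump. Expected shortfall and entropic risk are covered by the next statement.

**Proposition 6 (App. A).** If $M$ is concave and $M\ne\mathrm{lo}$, or if $M$ is convex and $M\neq\mathrm{hi}$, then $M$ has a rational crossing.

## 4 Undecidability for players who see the odds

**Theorem 7.** If $(d,\theta,r)$ is a crossing of $M$, then $\mathrm{CE}(M,\{0,r,d\})$ is undecidable, even for stopping games with ten players and payoffs in $\{0,d\}$.

The proof rests on a lemma about expected payoffs. Let $P_i(\sigma)$ be the expected payoff of player $i$, and let $D_i(\sigma)=\sup_\tau P_i(\sigma_{-i},\tau)$.

**Lemma 8 (Robust simulation, App. B).** There are an integer $N\geq1$ and an algorithm that turns a two-counter machine into a stopping game with the following properties. The game has eight *auditors*, with rational payoffs in $[-1,1]$, and one *dealer*, whose payoff is always $0$. It has a distinguished terminal $\mathsf{halt}$. Let $H(\sigma)$ be the probability of reaching $\mathsf{halt}$, and let $\varepsilon(\sigma)$ be the largest $D_i(\sigma)$ among the auditors.

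- **(a)** At every terminal, the auditors' payoffs have a nonnegative sum. Some profile $\sigma^\star$ has $P_i=D_i=0$ for all auditors.
- **(b)** If the machine halts, then $\varepsilon(\sigma)=0$ implies $H(\sigma)>0$.
- **(c)** If the machine does not halt, then $H(\sigma)\le N\varepsilon(\sigma)$ for every $\sigma$.

*Proof sketch.* The counters are stored in the expected payoffs of one team of auditors, and are handed to the other team at each step. The deviation values define a martingale that bounds the error made in each step. An error can double at each later step, but the game continues only with probability $1/8$. So the errors that lead to a false halt cost at least a constant fraction of its probability. ∎

*Proof of Theorem 7.* Write $f=f_d$. Take the game of Lemma 8 and add an *observer*, who controls no vertex. She gets $\nu\in[-1,1]$ at $\mathsf{halt}$ and $0$ elsewhere, where $\nu$ is chosen below.

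Replace each terminal $t$ by a lottery. Independently for each auditor and for the observer, it pays $d$ with probability $(1+\mu_i(t))/2$ and $0$ otherwise. The dealer still gets $0$.

Fix a rational $\gamma\in(0,1)$ with $\gamma/2<\theta<1-\gamma/2$. A new initial vertex enters this game with probability $\gamma$. Otherwise it leads to a vertex where the dealer chooses between paying $d$ to all nine other players and paying them $0$.

A profile of the new game amounts to a profile $\sigma$ of the old one and a number $b\in[\gamma/2,1-\gamma/2]$, set freely by the dealer's new choice. Auditor $i$ wins $d$ with probability $b+\gamma P_i(\sigma)/2$. The observer wins $d$ with probability $b+\gamma\nu H(\sigma)/2$. We require a perceived payoff in $[0,r]$ for each auditor, in $[r,d]$ for the observer, and in $[0,d]$ for the dealer.

Every profile $(\sigma^\star,b)$ is an RSE, since $f$ is monotone and nobody can raise her probability of winning. Conversely, if $(\sigma,b)$ is an RSE meeting the constraints, then for every auditor $i$ and every strategy $\tau$ of $i$,
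$$f\big(b+\tfrac\gamma2P_i(\sigma_{-i},\tau)\big)\ \le\ r\ \le\ f\big(b+\tfrac\gamma2\nu H(\sigma)\big).\tag{1}$$

*Case $f(\theta)\ne r$.* Take $\nu=1/(2N)$. We show that the instance is positive exactly when the machine halts.

Since $f$ never equals $r$, (1) gives $P_i(\sigma_{-i},\tau)<\nu H(\sigma)$. Taking $\tau=\sigma_i$ and summing over the auditors gives $H(\sigma)>0$, by (a). Taking suprema gives $\varepsilon(\sigma)\le H(\sigma)/(2N)$. By (c), the machine halts. Conversely, if it halts, then $H(\sigma^\star)>0$ by (b), and any $b$ with $b<\theta<b+\gamma\nu H(\sigma^\star)/2$ meets the constraints.

*Case $f(\theta)=r$.* Take $\nu=-1$. We show that the instance is positive exactly when the machine does not halt.

Now (1) places $\theta$ between the two arguments of $f$, so $\varepsilon(\sigma)\le-H(\sigma)$. Since $\varepsilon(\sigma)\ge0$ by (a), both sides vanish. By (b), the machine does not halt. Conversely, if it does not halt, then $H(\sigma^\star)=0$ by (c), and $b=\theta$ meets the constraints.

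The halting problem of two-counter machines is undecidable [Min67], which concludes both cases. ∎

With Lemma 5, this proves item 4 of Theorem 3. The reduction never computes $\theta$ or $r$. Proposition 6 also gives the following.

**Corollary 9.** Among concave measures, only $\mathrm{lo}$ has a decidable constrained existence problem over the rationals. Among convex measures, only $\mathrm{hi}$ does.

## 5 Constrained existence for qualitative measures

Our upper bounds allow each player $i$ to have her own qualitative measure $\varphi_i$.

**Theorem 10.** Constrained existence for qualitative measures is in PSPACE, and in PTIME for any fixed number of players. It is in NP if every player's measure has the form $\max(\mathrm{lo},\mathrm{hi}-c_i)$ with $c_i\in[0,\infty]$.

### 5.1 Membership in PSPACE

Let $K_i$ be the set of payoffs of player $i$, including $0$. Write $\mathrm{lo}_i(\sigma)$ and $\mathrm{hi}_i(\sigma)$ for her extreme payoffs under $\sigma$. Given a *ceiling* $z_i$, say that $\sigma$ *caps* $i$ if every strategy of $i$ against $\sigma_{-i}$ gives her a perceived payoff of at most $z_i$. The *capping problem* asks for a profile that caps all players.

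**Lemma 11.** After a guess of two payoffs per player, constrained existence reduces to a capping problem with $3|\Pi|$ players. The added players use $\mathrm{lo}$ or $\mathrm{hi}$.

*Proof.* Guess $a_i\le b_i$ in $K_i$ such that $z_i:=\varphi_i(a_i,b_i)$ lies in $[x_i,y_i]$. For each $i$, add two players who control nothing and have payoff $-\mu_i$. One uses $\mathrm{hi}$ with ceiling $-a_i$, and the other uses $\mathrm{lo}$ with ceiling $-b_i$. They are capped exactly when $\mathrm{lo}_i(\sigma)\ge a_i$ and $\mathrm{hi}_i(\sigma)\ge b_i$.

A profile that caps everybody thus gives $i$ at least $z_i$, while no strategy gives her more. So it is an RSE meeting the constraints. Conversely, such an RSE caps everybody when we guess its own extreme payoffs. ∎

**Levels.** A player who cares about both extremes may be allowed to reach a large payoff, provided that she must first run a risk. We record that risk. A *level* of $i$ is a value $m\in K_i$ with $m\le z_i$. Put
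$$\mathrm{top}_i(m)=\max\{b\in K_i: b\ge m,\ \varphi_i(m,b)\le z_i\}.$$
A profile $\sigma$ *$m$-caps* $i$ if, for every strategy $\tau$ of $i$,
$$\varphi_i\big(\min(m,\mathrm{lo}_i(\sigma_{-i},\tau)),\ \mathrm{hi}_i(\sigma_{-i},\tau)\big)\le z_i .$$

The *guarantee* $\alpha_i(h)$ is the largest payoff that $i$ can ensure almost surely against $\sigma_{-i}$ after the history $h$. At a terminal, it is her payoff. At her own vertices, it is the maximum of $\alpha_i(hw)$ over all successors $w$. Elsewhere, it is the minimum over the supported successors. The definitions give:

> $(*)$ Let $\sigma$ start at $v$. If $m$ is a level and $\alpha_i(v)\le m$, then $\sigma$ caps $i$ if and only if it $m$-caps $i$. If $\sigma$ caps $i$, then $\alpha_i(v)$ is a level.

Let $S_i(m)$ be the set of vertices from which some profile $m$-caps $i$. Let $Q_i(m)$ be the set of vertices $v$ from which some profile does so with $\alpha_i(v)\le m$.

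**Lemma 12 (App. C.2).** The sets $S_i(m)$ and $Q_i(m)$ are computable in polynomial time.

**States and anchors.** A *state* is a pair $(\bar m,A)$, where $\bar m$ gives a level $m_i$ to each player and $A\subseteq\Pi$ is a set of *anchored* players. A profile *realises* $(\bar m,A)$ from $v$ if it $m_i$-caps every $i$, and $\alpha_j(v)\le m_j$ for every $j\in A$. Let $R(\bar m,A)$ be the set of vertices from which this is possible.

By $(*)$, a capping instance is positive exactly when every player has a level and $v_0\in R(\bar m,\Pi)$, where $\bar m$ consists of the largest levels.

Fix a state. A vertex controlled by $i$ is *guarded* if it lies in $Q_i(m_i)$ when $i\in A$, and in $S_i(m_i)$ when $i\notin A$. Stochastic and terminal vertices are always guarded. A vertex is *lowering* if it lies in $R(\bar m[i\mapsto m'],A\cup\{i\})$ for some player $i$ and some level $m'<m_i$.

For $A\ne\emptyset$, a vertex $u$ is an *exit* in each of the following four cases.

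- **Terminal.** It is a terminal, with $\mu_i(u)\le\mathrm{top}_i(m_i)$ for all $i$, and $\mu_j(u)\le m_j$ for all $j\in A$.
- **Lowering.** It is a lowering vertex.
- **Split.** It is guarded, and there is a non-constant map $s$ from $A\setminus\{o\}$ to its successors such that $w\in R(\bar m,A_w)$ for all $w\in U$. Here $o$ is the controller of $u$, if any, and $A_w=s^{-1}(w)\cup(A\cap\{o\})$. The set $U$ consists of all successors if $u$ is stochastic, and is the image of $s$ otherwise.
- **Loop.** We have $\mathrm{top}_i(m_i)\ge0$ for all $i$, and $m_j\ge0$ for all $j\in A$. Moreover, $u$ lies in a set $W$ of guarded vertices, each of which has a successor in $W$, and whose stochastic members have all their successors in $W$.

An *anchoring path* is a finite path in which every vertex but the last is guarded and, if stochastic, has all its successors in $R(\bar m,\emptyset)$.

**Lemma 13 (App. C.3).**

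1. We have $v\in R(\bar m,\emptyset)$ if and only if the players can jointly ensure, almost surely from $v$, the following objective. Either the play reaches a lowering vertex through guarded vertices, or it visits only guarded vertices and pays each $i$ at most $\mathrm{top}_i(m_i)$.
2. For $A\neq\emptyset$, we have $v\in R(\bar m,A)$ if and only if an anchoring path leads from $v$ to an exit.

*Proof sketch.* Each condition yields a profile, in which visible deviations are punished using the sets $S_i$ and $Q_i$. For the converse of item 2, we follow the histories in which all anchors remain in force. If no terminal, lowering or split exit occurs, every anchored player is held down only by the threat of an infinite play. A change of measure shows that this threat comes true with positive probability even when nobody deviates. This yields a loop. ∎

*Proof of the first sentence of Theorem 10.* Make the lowering and the unguarded vertices terminal. The objective in item 1 is then a safety objective if all $\mathrm{top}_i(m_i)\ge 0$, and a reachability objective otherwise, so Fact 1 applies. The largest set $W$ in the definition of a loop is found by repeatedly deleting vertices. There are at most $|V|^{|\Pi|}$ maps $s$, and they can be enumerated in polynomial space.

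Lemma 13 thus computes $R(\bar m,A)$ recursively. Each recursive call either lowers a level, or keeps $\bar m$ and shrinks $A$. The recursion has polynomial depth, and each call uses polynomial space. The guesses of Lemma 11 can be enumerated as well.

For a fixed number of players, there are only polynomially many guesses, states and maps $s$. Storing all the sets $R(\bar m,A)$ then gives polynomial time. ∎

### 5.2 When one level is enough

*Proof of the second sentence of Theorem 10.* The players added by Lemma 11 also have measures of the required form. Player $i$ is capped exactly when all her strategies give $\mathrm{lo}_i\le z_i$ and $\mathrm{hi}_i\le z_i+c_i$. Let $m_i$ be her largest level. Replacing her payoff by $\max(\mu_i,m_i)$ changes neither condition. We then subtract $\max(0,m_i)$ from her payoffs and her ceiling, so that infinite plays pay $0$ again.

Each player now has one level, and there are no lowering vertices. Hence $R(\bar m,\emptyset)$ is computable in polynomial time. A certificate for $v\in R(\bar m,A)$ consists of a simple anchoring path to an exit. If the exit is a split, it also contains a certificate for each $w$ with $A_w\neq\emptyset$.

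At a split, every $A_w$ is smaller than $A$, and
$$\sum_{w:\,A_w\ne\emptyset}(|A_w|-1)\le|A|-1 .$$
So the tree of certificates has depth at most $|\Pi|$. At each depth, it has at most $|\Pi|$ nodes with $|A|\ge2$. Only these nodes have children, at most $|\Pi|$ each. The certificate therefore has polynomial size, and can be checked in polynomial time. ∎

The matching lower bound follows from Fact 2. If $c>0$, scale $\{0,1,2\}$ by a positive rational factor of at most $c/2$. On those payoffs, $\max(\mathrm{lo},\mathrm{hi}-c)$ coincides with $\mathrm{lo}$. This proves item 2 of Theorem 3.

### 5.3 All other qualitative measures are PSPACE-hard

**Lemma 14.** Let $M$ be qualitative, and not of the form $\max(\mathrm{lo},\mathrm{hi}-c)$ with $c\in[0,\infty]$. Then $\mathrm{CE}(M,K)$ is PSPACE-hard for a rational $K$, even on acyclic games.

*Proof.* We first find rationals $0<e<d$ and $y$ with
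$$e\le\varphi(0,d)\le y<\varphi(e,d).\tag{2}$$
Let $c=\sup\{t:\psi(t)=0\}$, which is finite because $M\ne\mathrm{lo}$. Then $\psi(t)\le\max(0,t-c)$ for all $t$, and by assumption the inequality is strict somewhere. By continuity, there is a rational $d$ with $0<\psi(d)<d-c$. For $e_0=\psi(d)$ we have $d-e_0>c$, and therefore $\varphi(e_0,d)>e_0=\varphi(0,d)$. A rational $e\le e_0$ close enough to $e_0$, and a suitable rational $y$, satisfy (2).

We reduce from the truth of quantified Boolean formulas in conjunctive normal form [SM73]. As in the NP-hardness proof of [BHT25], literals are represented by players. There is one player for each literal $\ell$, a dealer with constant payoff $0$, and an observer who controls nothing. The terminals are as follows.

| Terminal | Player $\ell$ | Other literal players | Observer |
|---|---|---|---|
| $\mathsf{quit}$ | $e$ | $e$ | $0$ |
| $\mathsf{lose}_\ell$ | $0$ | $e$ | $d$ |
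| $\mathsf{win}_\ell$ | $d$ | $e$ | $d$ |

An *$\ell$-gate* is a vertex of player $\ell$. She can move to $\mathsf{quit}$, or to a fair coin that either leads to $\mathsf{lose}_\ell$ or continues the game.

The initial vertex is stochastic. For each $\ell$, it has a branch to an $\ell$-gate that continues to $\mathsf{win}_\ell$. It has one more branch, on which the variables are treated in order. For a variable $x$, the play passes through an $x$-gate or a $\neg x$-gate. The dealer makes this choice if $x$ is existential, and a coin makes it if $x$ is universal. Finally a clause is drawn at random, and the dealer moves to $\mathsf{win}_\ell$ for a literal $\ell$ of that clause.

We require a perceived payoff of $d$ for the observer, in $[0,y]$ for the literal players, and of $0$ for the dealer. Since $\varphi(0,d)<d$, the observer's constraint says that $\mathsf{quit}$ has probability $0$.

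Suppose that the formula is true. Let nobody quit. Let the dealer follow a winning strategy for the existential variables, and pick a true literal of the clause. Each literal player then perceives $\varphi(0,d)\le y$. Under any deviation, player $\ell$ can reach $\mathsf{win}_\ell$ only after the coin of an $\ell$-gate. So she perceives either $\varphi(0,d)$ or at most $e$. By (2), the profile is an RSE meeting the constraints.

Conversely, take such an RSE. Suppose that a compatible play reaches $\mathsf{win}_\ell$ without visiting an $\ell$-gate. By quitting at all her gates, player $\ell$ still wins $d$ with positive probability, and never gets less than $e$. She then perceives at least $\varphi(e,d)>y$, a contradiction. So every supported choice of a literal in a clause is a true literal. Since nobody quits, any selection of supported moves for the dealer is a winning strategy for the existential variables. ∎

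Together with Theorem 10, this completes the proof of Theorem 3.

## 6 Discussion

Under the usual axioms, no risk measure makes exact equilibrium analysis decidable while taking probabilities into account. To retain probabilities, one has to restrict the games or the strategies, or accept approximation, as is done for Nash equilibria in [BHT26]. Players who ignore probabilities, on the other hand, may weigh the worst against the best outcome in any monotone way. If their number is fixed, the problem remains polynomial.

Several questions remain. We do not know whether an irrational threshold is ever needed for undecidability. By Lemma 5, this can only happen if every $f_d$ with $d$ rational is continuous on $(0,1)$ and locally constant on a dense open set. We have not tried to minimise the number ten of players. Non-monotone criteria, such as mean minus variance, lie outside the classification. Finally, it would be interesting to know whether the same four cases arise for concurrent games and for subgame-perfect equilibria.

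## A Appendix for Section 3

### Proof of Proposition 6

Let $M\neq\mathrm{lo}$ be concave. By the proof of Lemma 4, there are $d_0>0$ and $p_0\in(0,1)$ with $f_{d_0}(p_0)>0$. Choose a rational $d$ with $0<d<f_{d_0}(p_0)$, so that $d<d_0$. We show that $f_d$ is strictly increasing on $[p_0,1)$, after which Lemma 5 applies.

Otherwise, there are rationals $p_0\le p_1<p_2<1$ with $f_d(p_1)=f_d(p_2)$. The function $g(t)=f_t(p_2)$ is concave and nondecreasing in $t$. Cut an event $B$ of probability $p_2$ into equally likely cells, so that $p_1$ is a whole number of cells. Average $d\,\mathbf 1_A$ over all unions $A$ of cells that have probability $p_1$. The result is $(dp_1/p_2)\mathbf 1_B$, so concavity of $M$ gives
$$g(dp_1/p_2)\ge f_d(p_1)=g(d).$$
Hence $g$ is constant on $[dp_1/p_2,\infty)$. This gives $f_{d_0}(p_0)\le g(d_0)=g(d)\le d$, a contradiction.

If $M\ne\mathrm{hi}$ is convex, apply this argument to the concave measure $X\mapsto-M[-X]$, whose ticket function is $p\mapsto d-f_d(1-p)$. ∎

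## B Appendix for Section 4

This appendix proves Lemma 8.

### B.1 Construction of the game

The machine starts in a non-halting state $q_0$, with both counters at zero. Each non-halting state acts on one counter $k\in\{1,2\}$. It has either one *increment* transition, or a *zero* transition and a *decrement* transition. We may assume that the machine empties its counters before halting.

The *code* of counter values $(n_1,n_2)$ is the vector $x$ with $x_l=1-2^{-n_l}$. A transition $\delta$ on counter $k$ has a box $B_\delta\subseteq[0,1]^2$ and an affine map $F_\delta:B_\delta\to[0,1]^2$:

| Transition | $k$-th side of $B_\delta$ | $F_\delta(x)_k$ |
|---|---|---|
| increment | $[0,1]$ | $(1+x_k)/2$ |
| zero | $\{0\}$ | $0$ |
| decrement | $[1/2,1]$ | $2x_k-1$ |

The other side of the box is $[0,1]$, and $F_\delta$ fixes the other coordinate. Each $F_\delta$ is 2-Lipschitz for the maximum norm, and maps the code of a configuration to the code of its successor.

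The auditors are the triples $(s,l,\pm)$, with *team* $s\in\{0,1\}$ and $l\in\{1,2\}$. The auditors $(s,l,+)$ and $(s,l,-)$ are *partners*. Put $\lambda=1/8$.

For each non-halting state $q$, acting on counter $k$, and each team $s$, the game has a *round* $(q,s)$. In this round, team $s$ is *active* and team $1-s$ is *passive*. A round has four stages.

1. **Audit.** The four passive auditors in turn may continue or *quit*. Quitting ends the game, and pays $0$ to the quitter and $1$ to every other auditor.
2. **Choice.** The *chooser* $(s,k,+)$ picks a transition $\delta$ of $q$. Let $q'$ be its target.
3. **Coin.** With probability $\lambda$, the game *continues* to the round $(q',1-s)$, or to $\mathsf{halt}$ if $q'$ is halting. The terminal $\mathsf{halt}$ pays $0$ to all. With probability $1-\lambda$, the game moves to the payment.
4. **Payment.** The dealer ends the game. She may pick a corner $\xi$ of $B_\delta$, which pays $\pm\xi_l$ to $(s,l,\pm)$ and $\mp\lambda F_\delta(\xi)_l$ to $(1-s,l,\pm)$, for $l=1,2$. Or she may pick the *penalty*, which pays $-1$ to the chooser and $1$ to every other auditor.

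The game starts with the round $(q_0,0)$, and is stopping. Quits and penalties are called *faults*. At every terminal, the payoffs of two partners have a nonnegative sum. At a fault, the payoffs of all auditors sum to at least $1$.

### B.2 The honest profile

In $\sigma^\star$, nobody quits and the choosers follow the run of the machine. After the correct transition, the dealer randomises over corners so that their mean is the current code $x$. After a wrong transition, she picks the penalty.

At the start of a round with code $x$, the active auditor $(s,l,\pm)$ expects $\pm(1-\lambda)x_l$, and the passive auditors expect $0$. Indeed, these bounded values satisfy the equations of the induced stopping Markov chain. An active auditor receives $\pm x_l$ with probability $1-\lambda$, and is otherwise passive in the next round. A passive auditor expects
$$(1-\lambda)\big(\mp\lambda F_\delta(x)_l\big)+\lambda\big(\pm(1-\lambda)F_\delta(x)_l\big)=0 .$$
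The values also agree with the payoff at $\mathsf{halt}$, where $x=0$.

Quitting gives a passive auditor exactly what she already expects. A wrong transition gives the chooser at most $-(1-\lambda)+\lambda<0$, whereas she expects at least $0$. So no first deviation is profitable. As the initial code is $0$, we get $P_i=D_i=0$ for all auditors, which proves (a).

### B.3 The error in one round

Fix any profile $\sigma$, and write $\varepsilon=\varepsilon(\sigma)$. Let $P_i(h)$ and $D_i(h)$ be the values of $\sigma_{|h}$. At a vertex of $i$, the value $D_i(h)$ is the maximum of $D_i(hw)$ over the successors. Elsewhere, it is their average under $\sigma(h)$.

Let $\Delta(h)=\sum_iD_i(h)$, where sums range over the auditors. The remarks on payoffs above give
$$\Delta(h)\ \ge\ \sum_i\big(D_i(h)-P_i(h)\big)+\Pr(\text{fault}\mid h).\tag{3}$$
They also show that the sum of $D_i(h)$ over any two partners lies in $[0,\Delta(h)]$.

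When auditor $i$ moves from $g$ to $gw$, she incurs the *loss* $D_i(g)-D_i(gw)\ge0$. Let $Y(h)$ be $\Delta(h)$ plus all the losses incurred along $h$. Then $Y$ is a nonnegative martingale under $\sigma$, with $Y\ge\Delta$ and $Y(v_0)\le8\varepsilon$.

If $h$ starts a round with active team $s$, let $X(h)\in\mathbb R^2$ have the coordinates $P_{(s,l,+)}(h)/(1-\lambda)$. If $h$ ends in $\mathsf{halt}$, let $X(h)=0$. For partners $i,i'$ we have $-\varepsilon\le-P_{i'}(v_0)\le P_i(v_0)\le\varepsilon$, so $\|X(v_0)\|\le2\varepsilon$.

All constants hidden in $O(\cdot)$ below are absolute: they depend neither on the machine nor on $\sigma$.

**Claim B1.** If $h$ starts a round, then $|P_i(h)|\le\Delta(h)$ for each passive auditor $i$.

*Proof.* We have $D_i(h)\ge0$, since $i$ can quit, and gets $1$ if somebody quits before her. The same holds for her partner $i'$. Hence $P_i(h)\le D_i(h)+D_{i'}(h)\le\Delta(h)$, and likewise for $i'$. Finally $P_i(h)\ge-P_{i'}(h)$. ∎

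**Claim B2.** Let $g$ end at the coin of a transition $\delta$, with team $s$ active, and let $g'$ be its extension in which the game continues. There is $\xi\in B_\delta$ such that, for $l=1,2$,
$$P_{(s,l,+)}(g)=(1-\lambda)\xi_l+O(\Delta(g)),$$
$$P_{(1-s,l,+)}(g)=\lambda(1-\lambda)\big(X(g')-F_\delta(\xi)\big)_l+O(\Delta(g)).$$

*Proof.* Let $\xi$ be the mean corner chosen by the dealer, given that she does not pick the penalty. If she always picks it, take any $\xi\in B_\delta$. By (3), the penalty has probability at most $\Delta(g)$ from $g$. We also have $\Delta(g')\le\Delta(g)/\lambda$. At $g'$, either team $s$ is passive or the game has halted, so by Claim B1 its members expect $O(\Delta(g))$. Both equations follow by averaging over the coin, since $F_\delta$ is affine. ∎

**Claim B3.** There are absolute constants $\eta_0>0$ and $C\geq1$ such that the following holds. Let $h$ start a round in state $q$, and let $h'$ extend it to the start of the next round or to $\mathsf{halt}$. Let $x$ be the code of some counter values, and let $\delta$ be the transition that the machine takes from $q$ with these values. Suppose that $\|X(h)-x\|\le1/4$, and that $Y\le\eta\le\eta_0$ on all histories from $h$ to $h'$, both included. Then $h'$ passes through $\delta$, and
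$$\|X(h')-F_\delta(x)\|\le2\|X(h)-x\|+C\eta .$$

*Proof.* Let $\hat h$ be the extension of $h$ to the choice vertex. Quitting is a fault, so (3) gives $P_j(\hat h)=P_j(h)+O(\eta)$ for every auditor $j$.

Suppose that $q$, acting on counter $k$, has a second transition. Let $g$ be the extension of $\hat h$ to the coin of that wrong transition. Let $i$ be the chooser, and put $L=Y(g)$. The differences
$$D_i(\hat h)-P_i(\hat h),\qquad D_i(\hat h)-D_i(g),\qquad D_i(g)-P_i(g)$$
are nonnegative, and at most $\eta$, $L$ and $L$ respectively. Hence $P_i(g)=P_i(h)+O(L+\eta)$.

By Claim B2, some $\xi$ in the box of the wrong transition satisfies $\xi_k=X(h)_k+O(L+\eta)$. But $|\xi_k-x_k|\ge1/2$, while $|X(h)_k-x_k|\le1/4$. So $L+\eta$ is at least an absolute positive constant. For $\eta_0$ small enough, we obtain $L\ge c_0>\eta_0$, with $c_0$ absolute.

In particular, $g$ is not a prefix of $h'$. Moreover, since $Y$ is a nonnegative martingale, the wrong transition has probability at most $Y(\hat h)/L\le\eta/c_0$.

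Whether or not there is a second transition, $h'$ thus passes through the coin history $g_\delta$ of $\delta$, and $P_j(g_\delta)=P_j(h)+O(\eta)$ for every auditor $j$. Apply Claim B2 to $g_\delta$. Its first equation gives $\xi=X(h)+O(\eta)$. Its second, with Claim B1 at $h$, gives $X(h')=F_\delta(\xi)+O(\eta)$. We conclude because $F_\delta$ is 2-Lipschitz. ∎

### B.4 Proofs of (b) and (c)

If $\varepsilon=0$, then $X(v_0)=0$, and $Y$ vanishes on all compatible histories. Nobody quits, so every compatible round continues with positive probability. By Claim B3 and induction, the compatible rounds follow the run of the machine. If that run halts, then $H(\sigma)>0$. This proves (b).

Now suppose that the machine does not halt, and let $\kappa=\min(\eta_0,1/(2C))$. Consider a play that reaches $\mathsf{halt}$ after $T$ rounds. Let $h_0,\dots,h_{T-1}$ be the starts of its rounds, and let $h_T$ be the whole play. We claim that one of the following two conditions fails:

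- $\|X(v_0)\|\le4^{-T-1}$;
- for every $t<T$, we have $Y\le\kappa\,4^{t-T}$ from $h_t$ to $h_{t+1}$.

Suppose that both hold, and let $x^t$ be the code of the machine's $t$-th configuration. Claim B3 shows by induction that the play follows the run, and that $\|X(h_t)-x^t\|\le4^{t-T-1}$. The induction step is the inequality
$$2\cdot4^{t-T-1}+C\kappa\,4^{t-T}\le4^{t-T}.$$
So the machine halts, a contradiction.

If the first condition fails, the game continues at least $T$ times, for some $T$ with $4^{-T-1}<2\varepsilon$. Taking the least such $T$, this event has probability at most $\lambda^T\le4^{-T}\le8\varepsilon$. It is empty if $\varepsilon=0$.

If the second condition fails at $t$, put $j=T-t\ge1$. Then $Y$ exceeds $\kappa4^{-j}$, and after the first time it does so, the game continues at least $j-1$ more times. By the maximal inequality for nonnegative martingales, this event has probability at most
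$$\frac{8\varepsilon}{\kappa4^{-j}}\cdot\lambda^{j-1}=\frac{64\,\varepsilon}{\kappa}\,2^{-j}.$$

Summing over $j$ gives $H(\sigma)\le(8+64/\kappa)\,\varepsilon$, which proves (c). ∎

## C Appendix for Section 5

### C.1 Cutting and gluing

**Lemma C1 (Cutting).** Suppose that $\sigma$ $m$-caps $i$.

- **(a)** If $h$ is compatible with $\sigma_{-i}$, and all its proper prefixes have $\alpha_i\ge m$, then $\sigma_{|h}$ $m$-caps $i$.
- **(b)** For every strategy $\tau$ of $i$, almost surely the play either has a prefix with $\alpha_i<m$, or pays $i$ at most $\mathrm{top}_i(m)$.

*Proof.* (a) Let $\tau'$ be a strategy after $h$. Player $i$ can follow $h$ and then play $\tau'$. If chance or another player leaves $h$, her guarantee there is at least $m$, and she secures it. Compared with $\tau'$, this strategy has the same value of $\min(m,\mathrm{lo}_i)$, and a value of $\mathrm{hi}_i$ that is no smaller. The claim follows because $\varphi_i$ is monotone.

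(b) For a finite compatible play along which $\alpha_i\ge m$, apply (a) to the whole play. Infinite plays matter only if $\mathrm{top}_i(m)<0$, in which case $m<0$.

Suppose then that, with positive probability under $\tau$, the play is infinite and keeps $\alpha_i\ge m$. The guarantee can decrease only through a move of $i$. Redirect each move of $\tau$ that would take it below $m$ to a successor where it is at least $m$. Under the new strategy, every compatible play keeps $\alpha_i\ge m$, so $\mathrm{lo}_i\ge m$. Infinite plays still have positive probability, so $\mathrm{hi}_i\ge0$. Therefore $\varphi_i(m,0)\le z_i$, contradicting $\mathrm{top}_i(m)<0$. ∎

**Lemma C2 (Gluing).** Let $B$ be a set of histories such that $\sigma_{|h}$ $m$-caps $i$ for all $h\in B$. Suppose that, for every strategy $\tau$ of $i$, almost surely the play has a prefix in $B$ or pays $i$ at most $\mathrm{top}_i(m)$. Then $\sigma$ $m$-caps $i$.

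*Proof.* Fix $\tau$. If $\mathrm{hi}_i\le\mathrm{top}_i(m)$, the required inequality follows by monotonicity. Otherwise, the payoff $\mathrm{hi}_i$ is obtained with positive probability after some $h\in B$ of positive probability. After $h$, the greatest payoff is the same and the least payoff is no smaller. So the inequality for $\sigma_{|h}$ implies the one for $\sigma$. ∎

### C.2 Proof of Lemma 12

Fix $i$, and regard all other players as one opponent. We treat the levels in increasing order. Let $Z=\bigcup_{m'<m}Q_i(m')$. Let $\Omega_b$ be the objective "visit $Z$, or pay $i$ at most $b$". Once the vertices of $Z$ are made terminal, this is a safety objective if $b\ge0$, and a reachability objective otherwise. Write $b^*=\mathrm{top}_i(m)$. We claim the following.

- We have $v\in S_i(m)$ if and only if the opponent can ensure $\Omega_{b^*}$ almost surely.
- We have $v\in Q_i(m)$ if and only if one strategy of the opponent ensures both $\Omega_{b^*}$ almost surely and $\Omega_m$ with positive probability.

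Suppose that $\sigma$ $m$-caps $i$. At the first prefix of a compatible play where $\alpha_i<m$, the current vertex is in $Z$, by Lemma C1(a) and $(*)$. So Lemma C1(b) shows that $\Omega_{b^*}$ is ensured almost surely. If also $\alpha_i(v)\le m$, then every strategy of $i$ receives at most $m$ with positive probability, which gives $\Omega_m$.

Conversely, follow the opponent's strategy until $Z$ is visited, and then switch to a profile witnessing membership in some $Q_i(m')$ with $m'<m$. By $(*)$, that profile $m$-caps $i$. Lemma C2 shows that the combined profile does too. If $\Omega_m$ always has positive probability, then so does a payoff of at most $m$, and hence $\alpha_i(v)\le m$.

Fact 1 now computes $S_i(m)$. A strategy that ensures $\Omega_{b^*}$ almost surely stays in $S_i(m)$ until $Z$ is visited. Restrict the game to $S_i(m)$. This removes only moves of the opponent. Then $Q_i(m)$ is the set of vertices from which the opponent can ensure $\Omega_m$ with positive probability in the restricted game.

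This condition is clearly necessary. It is sufficient if $b^*\ge0$, because all plays of the restricted game then satisfy $\Omega_{b^*}$. If $b^*<0$, then $m<0$, and $\Omega_m$ is a reachability objective. The opponent pursues it for $|V|$ steps, and then switches to an almost-sure strategy for $\Omega_{b^*}$. So Fact 1 computes $Q_i(m)$ as well. ∎

### C.3 Proof of Lemma 13

We begin with two remarks. First, every lowering vertex lies in $R(\bar m,A)$, by $(*)$. Second, if a vertex of player $i$ lies in $S_i(m_i)$ or in $Q_i(m_i)$, then all its successors lie in the same set. After a move of $i$ from a guarded vertex, we can therefore *punish* her by switching to a profile that witnesses this. That profile $m_i$-caps her, and also keeps her guarantee at most $m_i$ if $i\in A$.

#### Item 1

Let $\sigma$ realise $(\bar m,\emptyset)$. Follow a compatible play as long as $\alpha_i\ge m_i$ for all $i$. By Lemma C1(a), the remaining profile realises $(\bar m,\emptyset)$ at each step, so the vertices visited are guarded. At the first prefix where some $\alpha_i<m_i$, the remaining profile still realises $(\bar m,\emptyset)$, and by $(*)$ the vertex is lowering. If there is no such prefix, Lemma C1(b) gives the bounds on the payoffs almost surely. So $\sigma$ ensures the objective.

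Conversely, by Fact 1, some positional profile ensures the objective. Call it the *plan*. Follow the plan until a lowering vertex is reached, and then switch to a profile that realises $(\bar m,\emptyset)$. If a player departs from the plan earlier, punish her.

Fix a player $i$ and a strategy $\tau$. Let $B$ consist of the histories at which a lowering vertex is first reached or $i$ is first punished. Compatible plays without a prefix in $B$ follow the plan. As the plan is deterministic, any event made of such plays is at most as likely under $\tau$ as under the plan. Almost all of them therefore pay $i$ at most $\mathrm{top}_i(m_i)$, and Lemma C2 applies.

#### Item 2: a path to an exit is sufficient

We first treat a single step. Let $u$ be guarded, and let $U$ be a nonempty set of its successors, containing all of them if $u$ is stochastic. Let $(A_w)_{w\in U}$ be sets whose union is $A$. Assume that each of them contains the controller of $u$ if she belongs to $A$. We claim that
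$$w\in R(\bar m,A_w)\ \text{ for all }w\in U\quad\Longrightarrow\quad u\in R(\bar m,A).\tag{4}$$

To see this, let the controller, if any, randomise uniformly over $U$, and punish her if she moves elsewhere. From $w\in U$, continue with a profile that realises $(\bar m,A_w)$. By Lemma C2, every player $i$ is $m_i$-capped. For $j\in A$, the one-step equations for the guarantee give $\alpha_j(u)\le m_j$. This proves (4).

All exits lie in $R(\bar m,A)$. This is immediate for terminal and lowering exits, and it follows from (4) for splits. For a loop, use a positional plan that stays in $W$, and punish any departure. As in item 1, each player $i$ is $m_i$-capped, since $0\le\mathrm{top}_i(m_i)$. A player $j\in A$ either departs with positive probability and is punished, or receives $0\le m_j$ almost surely. So her guarantee is at most $m_j$.

Finally, apply (4) backwards along the anchoring path. The next vertex of the path receives the set $A$, and the other successors of a stochastic vertex receive $\emptyset$.

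#### Item 2: a path to an exit is necessary

Let $\sigma$ realise $(\bar m,A)$ from $v$. Assume that no anchoring path from $v$ leads to a terminal, lowering or split exit. We will find one that leads to a loop.

*Step 1: the tree of anchored histories.* Let $\mathcal T$ be the set of histories compatible with $\sigma$ all of whose prefixes, including the history itself, satisfy $\alpha_j\le m_j$ for all $j\in A$. It contains $v$. We show by induction on the length that every $h\in\mathcal T$ has three properties:

- the profile $\sigma_{|h}$ realises $(\bar m,A)$;
- $h$ is an anchoring path;
- $\alpha_i(h)\ge m_i$ for all players $i$.

Suppose that they hold for the proper prefixes of $h$. Lemma C1(a) gives the first property for $h$. It also shows that the supported successors of these prefixes lie in $R(\bar m,\emptyset)$. The last vertices of these prefixes are guarded, by the first property, so the second holds for $h$. If the third failed, $h$ would end in a lowering vertex, by $(*)$.

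No $h\in\mathcal T$ ends in a terminal, since that terminal would be an exit.

*Step 2: the absence of splits.* Let $h\in\mathcal T$, and let $o$ be the controller of its last vertex, if any. For $j\in A\setminus\{o\}$, let $U_j$ be the set of supported successors $w$ with $\alpha_j(hw)\le m_j$. It is nonempty. If $o\in A$, then every successor $w$ has $\alpha_o(hw)\le m_o$.

By Lemma C1(a), a non-constant map $s$ with $s(j)\in U_j$ for all $j$ would give a split. So if $|A\setminus\{o\}|\ge2$, all the sets $U_j$ equal the same singleton. In all cases we obtain:

- **(i)** The history $h$ has a one-step extension in $\mathcal T$, and only one if $|A\setminus\{o\}|\ge2$.
- **(ii)** If $w$ is supported and $hw\notin\mathcal T$, then $\alpha_j(hw)>m_j$ for every $j\in A\setminus\{o\}$.

*Step 3: no anchored player can escape.* Call a strategy of $j\in A$ *faithful* if none of its moves leaves $\mathcal T$. Such strategies exist by (i). Play one against $\sigma_{-j}$ from some $h\in\mathcal T$. If the play leaves $\mathcal T$, then by (ii) player $j$ can go on to secure more than $m_j$. Yet $\alpha_j(h)\le m_j$. Therefore:

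- **(iii)** From every $h\in\mathcal T$, every faithful strategy of $j\in A$ stays in $\mathcal T$ forever with positive probability. Moreover $m_j\ge0$, since staying forever pays $0$.

*Step 4: the profile $\sigma$ itself stays in $\mathcal T$ forever with positive probability.* If $A=\{j\}$, then $\sigma_j$ is faithful, and (iii) applies. Otherwise, fix distinct players $j,k\in A$.

For $h\in\mathcal T$, let $\omega(h)$ be the infimum, over the faithful strategies of $j$, of the probability of staying in $\mathcal T$ forever from $h$. Put $\omega=0$ outside $\mathcal T$.

Suppose that $\omega$ vanished everywhere. From every history in $\mathcal T$, some faithful strategy of $j$ would then leave $\mathcal T$ with probability at least $1/2$ within finitely many steps. Concatenating such strategies would contradict (iii). So there is $h_0\in\mathcal T$ with $\omega(h_0)>0$.

At the vertices of $j$, the value $\omega(h)$ is the minimum of $\omega(hw)$ over the extensions in $\mathcal T$. At all other vertices,
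$$\omega(h)=\sum_w\sigma(h)(w)\,\omega(hw).$$
At a vertex controlled by neither $j$ nor $k$, only one extension lies in $\mathcal T$, by (i). Hence $\omega$ does not decrease along any move inside $\mathcal T$ that is not made by $k$.

Define a faithful strategy $\tau$ of player $k$ by
$$\tau(h)(w)=\sigma(h)(w)\,\frac{\omega(hw)}{\omega(h)}\qquad\text{whenever }\omega(h)>0,$$
and in any faithful way elsewhere. Let $\Pr$ and $\Pr'$ be the measures induced from $h_0$ by $\sigma$ and by $(\sigma_{-k},\tau)$.

Let $h\in\mathcal T$ have $\Pr'(h)>0$. The function $\omega$ is positive along $h$, from $h_0$ on. The ratio $\Pr'(h)/\Pr(h)$ is the product of the ratios of successive values of $\omega$ over the moves of $k$. The corresponding ratios for all other moves are at least $1$, so
$$\frac{\Pr'(h)}{\Pr(h)}\le\frac{\omega(h)}{\omega(h_0)}\le\frac1{\omega(h_0)} .$$
Sum over the histories in $\mathcal T$ of a given length, and let that length tend to infinity. By (iii) for player $k$, we obtain
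$$\Pr(\text{stay in }\mathcal T)\ \ge\ \omega(h_0)\,{\Pr}'(\text{stay in }\mathcal T)\ >\ 0 .$$
As $h_0$ is compatible with $\sigma$, this completes the step.

*Step 5: the loop.* The plays that stay in $\mathcal T$ are infinite, and keep $\alpha_i\ge m_i$ for all $i$. They have positive probability under $\sigma$, so Lemma C1(b) gives $\mathrm{top}_i(m_i)\ge0$ for every player $i$. By (iii), we also have $m_j\ge0$ for all $j\in A$.

Almost surely, a stochastic vertex that is visited infinitely often is followed infinitely often by each of its successors. Choose a play that stays in $\mathcal T$ and has this property. The vertices that it visits infinitely often form a set $W$ as in the definition of a loop. A prefix of this play is an anchoring path to $W$. ∎
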